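\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\Nx{\partial_x}
\def\Dx{\partial_x^2}
\def\Ds{\partial_\sigma}
\def\eb{\varepsilon}
\def\Id{\operatorname{Id}}
\def\Ree{\operatorname{Re}}
\def\Cal{\mathcal}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds and non-scalar diffusion]{Inertial manifolds for 1D reaction-diffusion-advection systems with non-scalar diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study semilinear parabolic systems on an interval with a constant diffusion matrix and Dirichlet or Neumann boundary conditions. Such a system has an inertial manifold for every dissipative nonlinearity $F(x,u,\Nx u)$ of at most linear growth if and only if the diffusion matrix is diagonalizable over $\mathbb C$. This answers a question of Kostianko and Zelik, who treated scalar diffusion. For every matrix with a Jordan cell, we construct a nonlinearity for which even a Lipschitz inertial form does not exist.
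\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An inertial manifold (IM) of a dissipative PDE is a finite-dimensional invariant manifold which contains the global attractor and attracts all trajectories exponentially, with an asymptotic phase. It reduces the long-time dynamics to a system of ODEs with a regular vector field, called an inertial form. The classical constructions need large gaps in the spectrum of the linear part, see \cite{FST,Z}, and without such gaps the reduction may be impossible, see \cite{EKZ}.

A borderline case is the reaction-diffusion-advection system
\begin{equation}\label{main}
\Dt u=D\Dx u+F(x,u,\Nx u),\quad x\in(0,\pi),\quad u=(u_1,\dots,u_m).
\end{equation}
Here $D$ is a constant real matrix whose eigenvalues have positive real parts, and either $u|_{x=0,\pi}=0$ or $\Nx u|_{x=0,\pi}=0$. The spectral gaps have the same order as the advection term, so the classical theory covers small advection only.

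Kostianko and Zelik \cite{KZ1} removed the smallness assumption for scalar $D$. Their main theorem gives a $C^{1+\eb}$-smooth IM for the Dirichlet problem with
\begin{equation}\label{special}
F=-f(u)\Nx u-g(u),\qquad f,g\in C_0^\infty.
\end{equation}
For Neumann conditions, or for general dependence on $\Nx u$, they obtain an IM of a larger system into which \eqref{main} is embedded. They leave open the case of non-scalar $D$, even a diagonal one. The closest later result known to us is due to Romanov \cite{R2}. He assumes that $D$ is similar to a positive diagonal matrix and \emph{commutes with the advection matrix}, and obtains a Lipschitz inertial form on the attractor, but not an IM. Under periodic boundary conditions, IMs exist for scalar equations \cite{KZ2,Ku2} and may fail to exist for systems \cite{KZ2}. Smoother extensions of the IM for the Burgers equation are studied in \cite{NLSY}.

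The aim of this paper is to settle the problem for all matrices $D$. We call a smooth function $F=F(x,u,\xi)$ \emph{admissible} if
\begin{equation}\label{growth}
|F|+|F_u|+|F_{uu}|\le C(1+|u|+|\xi|),\qquad |F_\xi|+|F_{u\xi}|+|F_{\xi\xi}|\le C,
\end{equation}
and \eqref{main} has an absorbing ball in $L^2$. This includes \eqref{special} with Dirichlet conditions and all $F$ with $F+u\in C_0^\infty$. Any smooth problem with an absorbing set bounded in $C^1$ is reduced to the latter case by a cut-off. The phase space is $\Phi=W^{1,4}_0(0,\pi)$ for Dirichlet and $\Phi=W^{1,4}(0,\pi)$ for Neumann conditions. We prefer it to $H^1$ because a general $F$ is differentiable as a map from $\Phi$ to $L^2$, see also Remark \ref{H1}.

\begin{theorem}\label{Th1}
Let $D$ be diagonalizable over $\mathbb C$. Then, for either boundary condition and every admissible $F$, system \eqref{main} has an IM in $\Phi$ of class $C^{1+\eb}$ for some $\eb>0$.
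\end{theorem}

No relation between $D$ and $F$ is required, and the IM lies in the original phase space. The assumption on $D$ is sharp.

\begin{theorem}\label{Th2}
Let $D$ be non-diagonalizable.

1. For either boundary condition, there is $F$ with $F+u\in C_0^\infty$ for which the global attractor has the following properties. It is contained neither in a finite-dimensional $C^1$-submanifold of $\Phi$ nor in a Lipschitz graph over a finite-dimensional subspace. The dynamics on it is not bi-Lipschitz conjugate to the dynamics of a Lipschitz ODE on an invariant set.

2. Let $m\ge8$, or let $m\ge6$ and $D$ have a Jordan cell with a real eigenvalue. Then, for Dirichlet conditions, an $F$ with these properties exists in the class \eqref{special}, and its attractor contains two distinct trajectories which approach each other faster than exponentially.
\end{theorem}

Thus, \emph{IMs exist for all admissible nonlinearities if and only if $D$ is diagonalizable}. For $m\ge8$, the same criterion holds within the class \eqref{special}. We do not know whether counterexamples of this special form exist for every non-diagonalizable $D$ of smaller size.

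Let us describe the method. The part of the advection matrix which commutes with $D$ can be removed by multiplying $u$ by a matrix function. This gauge transform was used in \cite{Ka,R1,Ku1}, and the idea of letting it depend only on the low Fourier modes comes from \cite{KZ1}. The rest of the advection matrix is a commutator with $D$ when $D$ is diagonalizable. We remove it by a correction of order $-1$, as in the decoupling of pseudodifferential systems \cite{T}. We also estimate the Green function of the linear part as an operator from $L^2$ to $C^1$, which allows us to discard the advection near the endpoints. This is why Neumann conditions need no separate treatment.

That Jordan cells make the gap conditions more restrictive was shown for abstract equations in \cite{KZ3}. Our counterexample follows the idea of \cite{EKZ,KZ2} of passing a perturbation from each Fourier mode to the next. We do this along an explicit path of eigenfunctions, and realize the path by a local nonlinearity without increasing $m$.

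The change of variables is constructed in Section \ref{s2} and applied to the equation in Section \ref{s3}. Theorems \ref{Th1} and \ref{Th2} are proved in Sections \ref{s4} and \ref{s5} respectively.

\section{The Change of Variables}\label{s2}
Let $e_k=\sin kx$ for Dirichlet and $e_k=\cos kx$ for Neumann conditions. Put $A=1-\Dx$, $H=L^2(0,\pi)$, and let $H^s$, $s\in\R$, be the scale of spaces generated by $A$. By reflection, these are the odd or even parts of the periodic Sobolev spaces. We have $H^{3/2}\Subset\Phi\subset H^1$.

Let $P_K$ be the projector onto the modes $k\le K$ and $Q_K=\Id-P_K$. By the M.~Riesz theorem, the $P_K$ are uniformly bounded in $\Phi$ and converge strongly to $\Id$. Moreover,
\begin{equation}\label{high}
\|Q_Kh\|_{L^\infty}\le CK^{-1/2}\|h\|_\Phi .
\end{equation}
Since $\|v\|_\Phi^4:=\int_0^\pi(|v|^4+|\Nx v|^4)\,dx$ is a polynomial, there are smooth cut-off functions $\chi_\rho(v)=\chi(\rho^{-4}\|v\|^4_\Phi)$, $0\le\chi\le1$, which equal $1$ for $\|v\|_\Phi\le\rho$, vanish for $\|v\|_\Phi\ge2\rho$, and satisfy $\|\chi_\rho'\|\le C/\rho$.

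In Sections \ref{s2}--\ref{s4}, $D=\sum_jd_j\Pi_j$, where the $d_j\in\mathbb C$ are distinct and the $\Pi_j$ are the spectral projectors. Fix $R>0$, $\delta\in(0,1)$, an integer $K\ge\delta^{-2}$, and $\eta\in C_0^\infty(0,\pi)$ with $0\le\eta\le1$ and $\|1-\eta\|_{L^4}\le\delta$. Write $P=P_K$, $Q=Q_K$. \emph{Constants denoted by $C$ do not depend on $\delta$, $K$ or $\eta$.} For $p\in P\Phi$, set
\[
B(p)=\chi_{2R}(p)\,\eta(x)\,F_\xi(x,p,\Nx p).
\]
This matrix is smooth in $(p,x)$, vanishes near $x=0,\pi$, and satisfies $|B|\le C$.

\begin{proposition}\label{PropT}
There are linear operators $T(p)$, $p\in P\Phi$, equal to $\Id$ for $\|p\|_\Phi\ge4R$, with the following properties.

1. $T(p)$ is bounded in $QH^2$ and is an automorphism of $QX$ for $X=H,H^1,\Phi$, with $\|T(p)^{\pm1}\|_{\Cal L(QX)}\le C$.

2. The operator
\begin{equation}\label{Z}
Z(p):=\bigl(D\Dx+QB(p)\Nx\bigr)T(p)-T(p)D\Dx
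\end{equation}
extends to a bounded operator in $QH^1$.

All these operators are $C^\infty$-smooth in $p$ in the corresponding norms.
\end{proposition}

\begin{proof}
We say that an operator has order $k$ if it is bounded from $H^{s+k}$ to $H^s$ for all $s\in\R$ and is smooth in $p$ in these norms. By reflection, multiplication by a smooth matrix which is constant near each endpoint has order $0$, and $b\Nx$ has order $1$ if $b\in C_0^\infty(0,\pi)$. The projectors $P_M$ are smoothing, that is, they have every order.

\emph{Step 1. The commuting part.} The matrix $B_0=\sum_j\Pi_jB\Pi_j$ is real and commutes with $D$. For $r\in[0,1]$, solve
\[
2D\Nx a_r+rB_0a_r=0,\qquad a_r|_{x=0}=\Id,
\]
and put $a=a_1$. The matrices $a_r$ commute with $D$ and are constant near each endpoint. Since $|B_0|\le C$, the $W^{1,\infty}$-norms of $a_r^{\pm1}$ and $\partial_ra_r$ do not exceed $C$.

The operator $Qa$ need not be invertible on $QX$, so we factor $a$ first. The matrices $c_i=a_{i/n}a_{(i-1)/n}^{-1}$, $1\le i\le n$, satisfy $\|c_i-\Id\|_{W^{1,\infty}}\le C/n$. Hence we can fix $n\le C$ so that $\|Q(c_i-\Id)\|_{\Cal L(QX)}\le1/2$ for all three spaces $X$. Then
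\[
T_1:=Qc_nQc_{n-1}\cdots Qc_1
\]
is an automorphism of $QX$ with $\|T_1^{\pm1}\|\le2^n$. Substituting $Q=\Id-P$, we see that $T_1-a$ is smoothing.

\emph{Step 2. The non-commuting part.} The matrix
\[
G=\sum_{i\ne j}\frac{\Pi_iB\Pi_j}{d_i-d_j}\,a
\]
is real, vanishes near the endpoints, and satisfies
\begin{equation}\label{hom}
DG-GD=(B-B_0)a .
\end{equation}
Put $T_2=\Id+Qa^{-1}G\Nx A^{-1}Q_M$. The norms of $A^{-1}Q_M$ in $\Cal L(H,H^1)$ and $\Cal L(H^1,H^{5/2})$ tend to zero as $M\to\infty$. The operator $Qa^{-1}G\Nx$ has order $1$ and vanishes for large $p$. Hence we can fix $M$, depending on $K$ and $\eta$, so that $\|T_2-\Id\|_{\Cal L(QX)}\le1/2$ for all $p$ and all three spaces $X$. Then $T:=T_1T_2$ satisfies assertion 1.

\emph{Step 3. The commutator.} Up to a smoothing operator, $T=a+G\Nx A^{-1}$. Also, $\Dx A^{-1}=-\Id+A^{-1}$. Therefore, modulo operators of order $0$,
\begin{align*}
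(D\Dx+B\Nx)a-aD\Dx&\equiv(2D\Nx a+Ba)\Nx=(B-B_0)a\Nx,\\
(D\Dx+B\Nx)G\Nx A^{-1}-G\Nx A^{-1}D\Dx&\equiv-(DG-GD)\Nx .
\end{align*}
The right-hand sides cancel by \eqref{hom}. Since $PB\Nx T$ is smoothing, $Z$ has order $0$.
\end{proof}

Writing $p=Pv$ and $w=Qv$, we define
\[
\Psi(v):=p+T(p)w .
\]
This is a global $C^\infty$-diffeomorphism of $\Phi$, because its inverse is $u\mapsto Pu+T(Pu)^{-1}Qu$. It is Lipschitz on every set on which $Qv$ is bounded.

\section{The Transformed Equation}\label{s3}
We first recall the standard properties of \eqref{main}, which hold for any $D$, see \cite{He}. Let $\mathbb F(u)=F(x,u,\Nx u)$. By \eqref{growth} and the H\"older inequality, $\mathbb F\in C^1(\Phi,H)$ and $\mathbb F'$ is Lipschitz on bounded sets. Moreover, $\|\mathbb F(u)\|_H\le C(1+\|u\|_{H^1})$. Hence \eqref{main} generates a semigroup $S(t)$ of $C^1$-maps in $\Phi$, and
\[
\|u(t+1)\|_{H^{3/2}}\le C(1+\|u(t)\|_H).
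\]
For admissible $F$, there is therefore a compact global attractor $\Cal A\subset\Phi$, which consists of all complete bounded trajectories.

The examples given after \eqref{growth} are admissible by the $L^2$-energy estimate, written with an inner product in $\R^m$ for which $(D\xi,\xi)\ge c|\xi|^2$.

Fix $R$ so that $\|P_Ku\|_\Phi<R$ for all $u\in\Cal A$ and all $K$. Given $\delta$, choose $K\ge\delta^{-2}$ so large that
\begin{equation}\label{O}
\Psi^{-1}(\Cal A)\subset\Cal O:=\{v:\ \|Pv\|_\Phi<R,\ \|Qv\|_\Phi<\delta\}.
\end{equation}
This is possible because $Q_K\to0$ uniformly on $\Cal A$ and the bound for $T^{-1}$ does not depend on $K$. Set
\[
N(p,q)=\mathbb F(p+q)-B(p)\Nx q,\qquad Y(v)=D\Dx p+P\mathbb F(\Psi(v)).
\]
With $T=T(p)$, we consider the equation
\begin{equation}\label{new}
\Dt v=D\Dx v+\Cal F(v),\qquad \Cal F=\Cal F_1+\Cal F_2,
\end{equation}
where
\begin{align*}
\Cal F_1(v)&=\chi_R(p)\,T^{-1}Q\bigl[N(p,0)+\chi_\delta(w)\bigl(N(p,Tw)-N(p,0)\bigr)\bigr],\\
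\Cal F_2(v)&=\chi_R(p)\chi_\delta(w)\bigl[P\mathbb F(\Psi(v))+T^{-1}\bigl(Z(p)w-T'(p)[Y(v)]w\bigr)\bigr].
\end{align*}

\begin{lemma}\label{LemF}
The maps $\Cal F_1:\Phi\to QH$ and $\Cal F_2:\Phi\to H^1$ are bounded and have bounded, globally Lipschitz derivatives. Moreover,
\begin{equation}\label{small}
\|\partial_w\Cal F_1\|_{\Cal L(Q\Phi,H)}\le C\delta .
\end{equation}
If a solution $v$ of \eqref{new} stays in $\Cal O$, then $u=\Psi(v)$ solves \eqref{main}.
\end{lemma}

\begin{proof}
The regularity follows from Proposition \ref{PropT} and the properties of $\mathbb F$. Indeed, both maps vanish for large $p$ and do not depend on $w$ for $\|w\|_\Phi\ge2\delta$.

Let $\|p\|_\Phi\le2R$, $\|q\|_\Phi\le C\delta$ and $h\in Q\Phi$. Then
\[
\partial_qN(p,q)h=\bigl(\mathbb F'(p+q)-\mathbb F'(p)\bigr)h+F_u\,h+(1-\eta)F_\xi\,\Nx h,
\]
where $F_u$ and $F_\xi$ are evaluated at $(x,p,\Nx p)$. The $H$-norm of each term is at most $C\delta\|h\|_\Phi$. For the first term this follows from the Lipschitz continuity of $\mathbb F'$, for the second from \eqref{high}, and for the third from $\|1-\eta\|_{L^4}\le\delta$. In particular, $\|N(p,Tw)-N(p,0)\|_H\le C\delta^2$ for $\|w\|_\Phi\le2\delta$. Together with $\|\chi_\delta'\|\le C/\delta$ and the bounds for $T^{\pm1}$, this gives \eqref{small}.

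Solutions of \eqref{new} belong to $L^2_{loc}(H^2)\cap H^1_{loc}(H)$, which justifies the following computation. In $\Cal O$ the cut-off functions equal $1$. The $P$-component of \eqref{new} reads $\Dt p=Y(v)$ and is the $P$-component of \eqref{main}. For $q=Tw$, identity \eqref{Z} gives
\[
\Dt q=T\Dt w+T'(p)[\Dt p]w=TD\Dx w+Zw+QN(p,q)=D\Dx q+Q\mathbb F(u).\qedhere
\]
\end{proof}

\section{Existence of the Inertial Manifold}\label{s4}
As usual, the equation may be modified away from the attractor.

\begin{definition}
A finite-dimensional $C^1$-submanifold $\Cal M\supset\Cal A$ of $\Phi$ is an IM for \eqref{main} if there is a semigroup $\bar S(t)$ in $\Phi$, equal to $S(t)$ on a positively invariant neighbourhood of $\Cal A$, such that:

1. $\bar S(t)\Cal M=\Cal M$, and in a global chart on $\Cal M$ this semigroup is the flow of an ODE with a globally Lipschitz vector field.

2. There is $\theta>0$ such that, for every $u_0\in\Phi$, there is $\tilde u_0\in\Cal M$ with $\|\bar S(t)u_0-\bar S(t)\tilde u_0\|_\Phi=O(e^{-\theta t})$ as $t\to\infty$.
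\end{definition}

Let $L=D\Dx$ and $\alpha_j=\Ree d_j$. The set $\bigcup_j\sqrt{\alpha_j}\,\mathbb Z$ has a bounded number of points in every unit interval. Hence there is $\gamma=\gamma(D)\in(0,1)$ such that, for arbitrarily large $\tau\ge1$, its distance from $[\tau,\tau+\gamma]$ is at least $\gamma$. For such a $\tau$, let $\Pi_-$ be the spectral projector of $L$ for the eigenvalues $-d_jk^2$ with $\alpha_jk^2<\tau^2$. It is real and has finite rank. Put
\[
\Cal G(t)=e^{tL}(\Id-\Pi_-)\ \text{ for } t>0,\qquad \Cal G(t)=-e^{tL}\Pi_-\ \text{ for } t<0 .
\]

\begin{lemma}\label{LemG}
If $\sqrt\theta\in[\tau,\tau+\gamma]$, then, with $C$ independent of $\tau$,
\[
\int_\R e^{\theta t}\|\Cal G(t)\|_{\Cal L(H,\Phi)}\,dt\le C,\qquad \int_\R e^{\theta t}\|\Cal G(t)\|_{\Cal L(H^1,\Phi)}\,dt\le\frac C\tau .
\]
\end{lemma}

\begin{proof}
It suffices to estimate $\Pi_j\Cal G(t)$ for each $j$. Split the indices $k\ge0$ into the sets
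\[
I_i=\{k:\ 2^i\gamma\le|\sqrt{\alpha_j}\,k-\sqrt\theta|<2^{i+1}\gamma\},\qquad i\ge0 .
\]
Then $\#I_i\le C2^i$, and for $k\in I_i$ we have
\[
\|e_k\|_{C^1}\le C(\tau+2^i),\qquad |\alpha_jk^2-\theta|\ge c\,2^i(\tau+2^i).
\]
By the Cauchy--Schwarz inequality, the modes in $I_i$ contribute at most
\[
C2^{i/2}(\tau+2^i)\,e^{-c2^i(\tau+2^i)|t|}\,\|h\|_H
\]
to $e^{\theta t}\|\Pi_j\Cal G(t)h\|_{C^1}$. The integral of this over $t$ is at most $C2^{-i/2}\|h\|_H$, which is summable in $i$. If $\|h\|_H$ is replaced by $\|h\|_{H^1}$, the factor $\tau+2^i$ in front of the exponential disappears. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We apply the Perron method to \eqref{new}, following the scheme of \cite{Z}.

\emph{Step 1. Choice of the parameters.} Equip $\Phi$ with the equivalent norm $\|v\|_*=\mu\|Pv\|_\Phi+\|Qv\|_\Phi$. By Lemma \ref{LemF}, if $\mu\ge1$ is large enough, then $\Cal F_1$ has Lipschitz constant at most $C\delta$ from this norm to $H$. For an interval $I$, let $X_\theta(I)$ be the space of continuous functions with finite norm $\sup_{t\in I}e^{\theta t}\|v(t)\|_*$. Put
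\[
\Cal K(v)(t)=\int_I\Cal G(t-t')\Cal F(v(t'))\,dt' .
\]
The operators $\Cal G(t)$ commute with $Q$, the map $\Cal F_1$ takes values in $QH$, and $\|\cdot\|_*=\|\cdot\|_\Phi$ on $Q\Phi$. By Lemma \ref{LemG}, the Lipschitz constant of $\Cal K$ in the norm of $X_\theta(I)$ is therefore at most
\[
C\delta+C_*/\tau,
\]
where $C_*$ depends on $\delta,K,\eta,\mu$, but not on $\tau$. We first fix $\delta$ so that $C\delta\le1/4$. Then we fix $K,\eta,\mu$, and finally we take $\tau$ so large that $C_*/\tau\le1/4$. Put $\theta=\tau^2$ and choose $\eb\in(0,1)$ with $\theta':=(1+\eb)\theta\le(\tau+\gamma)^2$. The bound $1/2$ then holds for both weights $\theta$ and $\theta'$.

\emph{Step 2. The manifold.} The solutions of \eqref{new} in $X_\theta(\R_-)$ with $\Pi_-v(0)=y$ are exactly the solutions of $v=e^{tL}y+\Cal K(v)$. For each $y\in\Pi_-\Phi$ there is a unique such solution $v_y$, and it is Lipschitz in $y$. The set $\Cal M_0=\{v_y(0)\}$ is thus a Lipschitz graph over $\Pi_-\Phi$. It is strictly invariant and contains all complete bounded trajectories of \eqref{new}. The dynamics on it is given by the Lipschitz ODE
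\[
\dot y=Ly+\Pi_-\Cal F(v_y(0)).
\]

\emph{Step 3. Smoothness.} Let $v_y'h\in X_\theta(\R_-)$ solve the fixed point equation linearized at $v_y$, with data $h$. By Lemma \ref{LemF},
\[
\|\Cal F(v+z)-\Cal F(v)-\Cal F'(v)z\|_H\le C_*\|z\|_*^{1+\eb}.
\]
Hence $v_{y+h}-v_y-v_y'h$ solves the linearized equation with a forcing term bounded by $C_*e^{-\theta't}\|h\|^{1+\eb}$. The contraction estimate in $X_{\theta'}(\R_-)\supset X_\theta(\R_-)$ shows that its norm in that space is $O(\|h\|^{1+\eb})$, uniformly in $y$. Thus $\Cal M_0$ is of class $C^{1+\eb}$.

\emph{Step 4. Tracking.} Let $v(t)$, $t\ge0$, solve \eqref{new}. Let $\beta(t)$ be smooth, with $\beta=0$ for $t\le0$ and $\beta=1$ for $t\ge1$. The function $\tilde v=\beta v+z$ solves \eqref{new} on $\R$ if
\[
z=\Cal G*\bigl[\Cal F(\beta v+z)-\beta\Cal F(v)-\beta'v\bigr].
\]
For $z=0$, the bracket is bounded in $H$ and vanishes for $t\ge1$. By Step 1, there is a solution $z\in X_\theta(\R)$. Then $\tilde v(0)\in\Cal M_0$ and $\|v(t)-\tilde v(t)\|_\Phi=O(e^{-\theta t})$.

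\emph{Step 5. Return to \eqref{main}.} Let $\bar S(t)$ be the semigroup of \eqref{new} conjugated by $\Psi$, and let $\Cal M=\Psi(\Cal M_0)$. The set of all $u_0$ with $S(t)u_0\in\Psi(\Cal O)$ for all $t\ge0$ is positively invariant. It is a neighbourhood of $\Cal A$, by \eqref{O} and the Lyapunov stability of the attractor. On this set $\bar S(t)=S(t)$, by Lemma \ref{LemF} and uniqueness. In particular, $\Cal A\subset\Cal M$. Since $\Cal F$ is bounded, $Qv(t)$ is bounded along every forward trajectory of \eqref{new}, so $\Psi$ preserves exponential tracking.
\end{proof}

\begin{remark}\label{H1}
The map $\Psi$ is also a diffeomorphism of $H^1$, so $\Cal M$ is a $C^{1+\eb}$-submanifold of $H^1$. Solutions with $H^1$-data belong to $\Phi$ for $t>0$, and so they are tracked as well. Thus Theorem \ref{Th1} contains the main result of \cite{KZ1}.
\end{remark}

\section{Diffusion Matrices with Jordan Cells}\label{s5}
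In this section $D$ is non-diagonalizable. We begin with a criterion which involves only the equation of variations.

\begin{lemma}\label{LemC}
Let $F$ be admissible, and let $u(t)$ be a complete trajectory which tends to an equilibrium as $t\to-\infty$. Let $W(t)\ne0$, $t\in\R$, solve $\Dt W=D\Dx W+\mathbb F'(u(t))W$. Assume that $\|W(t)\|_\Phi\le Ce^{\alpha t}$ for $t\le0$ and some $\alpha>0$, and that
\begin{equation}\label{bad}
t^{-1}\ln\|W(t)\|_\Phi\to-\infty,\qquad W(t)/\|W(t)\|_\Phi\rightharpoonup0\quad\text{as }t\to+\infty .
\end{equation}
Then the attractor has the properties listed in part 1 of Theorem \ref{Th2}.
\end{lemma}

\begin{proof}
The linearization $L_*$ at the equilibrium is sectorial and has compact resolvent. Choose $\alpha'\in(0,\alpha)$ which is not the real part of an eigenvalue. Consider $H$-valued and $\Phi$-valued continuous functions on $(-\infty,t_0]$, with the norms $\sup e^{-\alpha't}\|\cdot\|$. By the exponential dichotomy, $\Dt-L_*$ has a right inverse from the first space to the second, with norm independent of $t_0$. For $t_0$ sufficiently negative, the Neumann series gives such a right inverse $\Cal R$ for $\Dt-D\Dx-\mathbb F'(u(t))$. For small $b\in\R$, the contraction principle yields a solution $z=bW+O(b^2)$ of
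\[
z=bW+\Cal R\bigl[\mathbb F(u+z)-\mathbb F(u)-\mathbb F'(u)z\bigr].
\]
Continuing $u+z$ forward in time, we obtain trajectories $u_b$ on $\Cal A$ such that $(u_b(t)-u(t))/b\to W(t)$ as $b\to0$, for every $t$.

Suppose that $\Cal A$ lies in a Lipschitz graph over the range of a bounded finite rank projector $\Pi$. Then $\|W(t)\|_\Phi\le C\|\Pi W(t)\|_\Phi$, which contradicts the weak convergence in \eqref{bad}. A $C^1$-submanifold is such a graph near an $\omega$-limit point of $u$, so it is excluded too. Finally, a bi-Lipschitz conjugacy with a Lipschitz ODE would give
\[
\|u_b(t)-u(t)\|_\Phi\ge ce^{-Ct}\|u_b(0)-u(0)\|_\Phi,\qquad t\ge0 .
\]
Then $\|W(t)\|_\Phi\ge ce^{-Ct}\|W(0)\|_\Phi$, which again contradicts \eqref{bad}.
\end{proof}

Take an eigenvalue $d$ and independent vectors $\mathbf f_1,\mathbf f_2$ with $D\mathbf f_1=d\mathbf f_1$ and $D\mathbf f_2=d(\mathbf f_1+\mathbf f_2)$. If $d$ is real, we take them real and put $\mathbb K=\R$. Otherwise, we put $\mathbb K=\mathbb C$. The map $(c_1,c_2)\mapsto\Ree(c_1\mathbf f_1+c_2\mathbf f_2)$ identifies $\mathbb K^2$ with a $D$-invariant subspace $V\subset\R^m$, on which $D$ acts as $D_V$. Here and below,
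\[
D_V=d\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad C_s=\begin{pmatrix}1&0\\-s&4\end{pmatrix},\qquad L_s=D_V(\Dx+C_s).
\]

Let $\kappa=1$ for Dirichlet and $\kappa=0$ for Neumann conditions. The functions on which our operators act will have the form $u=\sin^\kappa x\cdot\hat u(\zeta)$, where $\zeta=\cos x$ and $\hat u\in C^\infty[-1,1]$. They satisfy the boundary conditions, and $\Dx$ acts on $\hat u$ as
\begin{equation}\label{Dhat}
(1-\zeta^2)\partial_\zeta^2-(2\kappa+1)\zeta\partial_\zeta-\kappa .
\end{equation}
We call an operator \emph{tangential} if it acts on $\hat u$ as $E^0+E^1(1-\zeta^2)\partial_\zeta$, with matrices $E^i$ smooth in $\zeta$. It then acts on $u$ as
\[
E^0u+E^1(\kappa\cos x\,u-\sin x\,\Nx u),
\]
so it is a first order operator with coefficients smooth in $x\in[0,\pi]$.

The next lemma is the source of the counterexample. It gives a path of eigenfunctions along which the eigenvalue goes to infinity while the coefficients stay bounded.

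\begin{lemma}\label{LemP}
There are smooth real functions $\lambda(\sigma)$, $s(\sigma)$ and a smooth $\R^2$-valued function $\psi(\sigma,x)$, $\sigma\ge-1$, with the following properties.

1. $L_s\psi=-d\lambda\psi$, $\|\psi\|_\Phi=1$, $s$ is bounded, and $\lambda(0)=-1$. Moreover, $\lambda\to\infty$ and $\psi\rightharpoonup0$ as $\sigma\to\infty$.

2. Let $U=(se_1,\ \frac16s^2e_1+e^{-\sigma}e_2)$ and $U_\sigma=\Ds U$. There are scalar-valued operators $\ell_0,\ell_1$ of first order in $\zeta$, with real coefficients smooth in $(\sigma,\zeta)$, such that $\ell_0$ is tangential and
\[
\ell_0\hat U_\sigma=1,\qquad \ell_1\hat U_\sigma=0,\qquad \ell_1\hat\psi=1 .
\]
\end{lemma}

\begin{proof}
On the $n$-th Fourier mode, $-d^{-1}L_s$ acts as the matrix
\[
\begin{pmatrix}n^2-1+s&n^2-4\\ s&n^2-4\end{pmatrix}.
\]
Hence $\psi_n(\lambda)=(\lambda,\lambda-n^2+1)e_n$ satisfies $L_s\psi_n=-d\lambda\psi_n$ when
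\[
s=s_n(\lambda):=\frac{(\lambda-n^2+1)(\lambda-n^2+4)}{\lambda}.
\]
In particular, $s_2(\lambda)=\lambda-3$ for all $\lambda$. For $n\ge2$ and $\lambda_n=n^2+n-2$, we have
\[
s_n(\lambda_n)=s_{n+1}(\lambda_n)=1 .
\]
For $n\ge3$, the function $s_n$ is convex and its numerator is at least $-9/4$. Thus $|s_n|\le1$ on $[\lambda_{n-1},\lambda_n]$.

Put $\lambda_1=-2$. For $n=2,3,\dots$, we perform two moves in turn, each on its own $\sigma$-interval of length at least $1$.
\begin{itemize}
\item We increase $\lambda$ from $\lambda_{n-1}$ to $\lambda_n$, with $s=s_n(\lambda)$ and $\psi=\psi_n(\lambda)$.
\item We keep $\lambda=\lambda_n$ and $s=1$, take $\psi=\cos\vartheta\,\psi_n+\sin\vartheta\,\psi_{n+1}$, and increase $\vartheta$ from $0$ to $\pi/2$.
\end{itemize}
We keep all functions constant near the junctions. We also arrange that $\lambda(0)=-1$, and that $\lambda'\ne0$ at the point where $\lambda=0$. Normalizing $\psi$ gives assertion 1.

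The $\hat e_n$ are Chebyshev polynomials of consecutive degrees. By the Christoffel--Darboux formula, the Wronskian of $\hat e_n$ and $\hat e_{n+1}$ does not vanish on $[-1,1]$. We claim that the $2\times2$ matrices $J_U=(\hat U_\sigma,\partial_\zeta\hat U_\sigma)$ and $J_\psi=(\hat\psi,\partial_\zeta\hat\psi)$ are linearly independent at every point. Note that
\[
U_\sigma=(s'e_1,\ \tfrac13ss'e_1-e^{-\sigma}e_2).
\]
If $s'\ne0$, then $J_U$ has rank $2$, while $\psi$ is a single mode and $J_\psi$ has rank $1$. If $s'=0$, then $J_U\ne0$ has zero first row. In this case $\lambda\ne0$, so the first component of $\psi$ is a non-trivial combination of $e_n$ and $e_{n+1}$, and the first row of $J_\psi$ is non-zero. The claim follows and gives $\ell_1$.

Finally, $\hat e_n(\pm1)\ne0$, so $\hat U_\sigma\ne0$ at $\zeta=\pm1$. Thus $(\hat U_\sigma,(1-\zeta^2)\partial_\zeta\hat U_\sigma)$ never vanishes, which gives $\ell_0$.
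\end{proof}

We shall traverse this path very slowly. Let $\{\beta_j\}_{j\ge0}$ be a locally finite smooth partition of unity on $[-1,\infty)$, with compact supports and with $\beta_0=1$ near $[-1,0]$. Put
\[
\nu(\sigma)=\sigma\sum_j\nu_j\beta_j(\sigma),\qquad 0\le\nu_j\le1 .
\]
We call a function of $(\sigma,\zeta)$ \emph{negligible} if it is jointly smooth in $(\sigma,\zeta)$ and the parameters $\nu_j$, depends near each $\sigma_0$ only on those $\nu_j$ for which $\sigma_0\in\operatorname{supp}\beta_j$, and vanishes there when these parameters vanish. This class is preserved by differentiation and by multiplication by fixed smooth functions. When we divide by $1+{}$(negligible), we shrink the ranges of the parameters accordingly.

For any finite collection of negligible functions, we can choose all $\nu_j>0$ so small that these functions are arbitrarily small in $C^1$ and that each of their derivatives is $O(e^{-N\sigma})$ for every $N$. This choice is made at the end of each construction below.

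We call a function \emph{flat} if it vanishes to infinite order at $\zeta=\pm1$. For a function $u=\sin^\kappa x\cdot\hat u$, both terms refer to $\hat u$.

\begin{lemma}\label{LemB}
Let $\Cal P=\nu\Ds-D_0\Dx-E$, where $D_0$ is a constant invertible matrix and $E$ is tangential, with coefficients which are sums of fixed smooth functions and negligible ones. For every negligible $h$, there is a negligible $\phi$ with $\hat\phi|_{\zeta=\pm1}=0$ such that $\Cal P\phi-h$ is negligible and flat.
\end{lemma}

\begin{proof}
Let $y=1\mp\zeta$. The operator \eqref{Dhat} maps $y^{k+1}$ to
\[
(k+1)(2k+2\kappa+1)y^k+O(y^{k+1}).
\]
The other terms of $\Cal P$ do not lower the order of vanishing in $y$. Hence, at each endpoint, $\Cal P\phi=h$ has a unique formal solution $\hat\phi=\sum_{k\ge1}\phi_k(\sigma)y^k$, and all $\phi_k$ are negligible. By Borel's lemma, this series is the Taylor series of a smooth function $\sum_k\phi_k(\sigma)y^k\chi(M_ky)$. On a compact $\sigma$-interval, the finitely many parameters involved range over a compact set, so the numbers $M_k$ can be chosen independently of them. A partition of unity in $\sigma$ then gives a negligible $\phi$.
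\end{proof}

Once the $\nu_j>0$ are fixed, let $\sigma(t)$ solve $\dot\sigma=\nu(\sigma)$, $\sigma(0)=1$. It increases from $0$ to $\infty$ as $t$ runs over $\R$. If $\tilde\psi-\psi$ is negligible, then, by Lemma \ref{LemP},
\begin{equation}\label{W}
W(t)=\exp\Bigl(-d\int_0^t\lambda(\sigma(t'))\,dt'\Bigr)\,\tilde\psi(\sigma(t))
\end{equation}
is non-zero, decays exponentially as $t\to-\infty$, and satisfies \eqref{bad}.

\begin{proof}[Proof of Theorem \ref{Th2}, part 1]
\emph{Step 1. A family of equilibria.} For $\mathbf y=(u,\xi)\in\R^2\times\R^2$, put
\begin{gather*}
\mathsf s=e_1u_1+e_1'\xi_1,\qquad
\mathsf r=e_2\bigl(u_2-\tfrac16\mathsf s^2e_1\bigr)+\tfrac14e_2'\bigl(\xi_2-\tfrac16\mathsf s^2e_1'\bigr),\\
F_0(x,\mathbf y)=D_V\bigl(u_1,\ 4u_2-\mathsf su_1+\tfrac12\mathsf s^2e_1\bigr).
\end{gather*}
At the points $\mathbf y=\mathbf U(\sigma,x):=(U,\Nx U)$, we have $\mathsf s=s(\sigma)$ and $\mathsf r=e^{-\sigma}$. Substitution shows that $D_V\Dx U+F_0(x,\mathbf U)=0$. The derivative of $-\mathsf su_1+\frac12\mathsf s^2e_1$ with respect to $\mathsf s$ vanishes at these points. Hence the linearization at the equilibrium $U(\sigma)$ is exactly $L_{s(\sigma)}$.

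\emph{Step 2. A correction of the linearization.} Let $E_0$ be the tangential operator $\Ds(\nu\hat U_\sigma)\,\ell_0$, and let $\Cal P=\nu\Ds-L_s-d\lambda-E_0$. The function $\Cal P\psi=\nu\Ds\psi-E_0\psi$ is negligible. By Lemma \ref{LemB}, there is $\tilde\psi=\psi+\phi$, with $\phi$ negligible, for which $\rho=\Cal P\tilde\psi$ is negligible and flat. Put
\[
E=E_0+\hat\rho\,(1+\ell_1\hat\phi)^{-1}\ell_1 .
\]
Since $\hat\rho$ is divisible by $1-\zeta^2$, this operator is tangential. Its coefficients are negligible, and
\begin{equation}\label{E}
EU_\sigma=\Ds(\nu U_\sigma),\qquad \nu\Ds\tilde\psi=(L_s+d\lambda+E)\tilde\psi .
\end{equation}
We write $Eu=\mathbf E(\sigma,x)(u,\Nx u)$, where $\mathbf E$ is a $2\times4$ matrix over $\mathbb K$.

\emph{Step 3. The nonlinearity.} Let $b(\sigma)$ be smooth, with $b=0$ for $\sigma\le-\frac12$ and $b=1$ for $\sigma\ge0$. For $0<\mathsf r<e$, define
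\[
F_1(x,\mathbf y)=b(\sigma)\bigl[\nu U_\sigma+\mathbf E\,(\mathbf y-\mathbf U)\bigr](\sigma,x),\qquad \sigma=-\ln\mathsf r(x,\mathbf y),
\]
and put $F_1=0$ otherwise. For small enough $\nu_j$, all derivatives of $\nu U_\sigma$, $\mathbf E$ and $\mathbf E\mathbf U$ decay faster than exponentially in $\sigma$. Therefore $F_1$ is smooth across $\mathsf r=0$. At $\mathbf y=\mathbf U(\sigma,x)$ with $\sigma\ge0$, the first identity in \eqref{E} gives
\[
F_1=\nu U_\sigma,\qquad \partial_{\mathbf y}F_1=\mathbf E+\bigl[\Ds(\nu U_\sigma)-EU_\sigma\bigr]\partial_{\mathbf y}\sigma=\mathbf E .
\]

Let $F=F_0+F_1$. If $\mathbb K=\mathbb C$, we extend it to complex arguments by
\[
F(x,\mathbf y+i\mathbf y')=F(x,\mathbf y)+i\,\partial_{\mathbf y}F(x,\mathbf y)\mathbf y',
\]
so that its derivative at real points is complex linear. Composing with a projection onto $V$, we extend $F$ to $\R^m\times\R^m$. The function $\mathbf U$ is bounded. So we may cut off $F+u$ outside a large ball without changing $F$ near the values of $\mathbf U$.

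Now $u(t)=U(\sigma(t))$ is a complete trajectory of \eqref{main}, and it tends to the equilibrium $U(0)$ as $t\to-\infty$. On $V$-valued functions, the linearization along it is $L_s+E$. By the second identity in \eqref{E}, the function \eqref{W} solves the equation of variations. Lemma \ref{LemC} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}, part 2]
We use four components complementary to $V$ to encode $x$, $\sigma$ and $s$. Choose $d$ real if possible. Then $\operatorname{codim}V\ge4$, and in suitable coordinates
\[
u=(w,z),\quad w\in V,\qquad D=\begin{pmatrix}D_V&D'\\0&D''\end{pmatrix}.
\]
Let $\Lambda=\operatorname{diag}(1,4,1,4,0,\dots,0)$ and
\[
\mathsf s(z)=\tfrac12(1-2z_1^2)\Nx z_4+z_2z_4,\qquad F_0=D\bigl(C_{\mathsf s(z)}w,\ \Lambda z\bigr).
\]
The function $F_0$ does not depend on $x$ and is affine in $\Nx u$. For
\[
z^0=(\sin x,\ \sin2x,\ e^{-\sigma}\sin x,\ s(\sigma)\sin2x,\ 0,\dots,0),
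\]
we have $(\Dx+\Lambda)z^0=0$ and $\mathsf s(z^0)=s(\sigma)$.

\emph{Step 1. Corrections at the endpoints.} We apply Lemma \ref{LemB} three times. It gives $\tilde z$, $\tilde w$ and $\tilde\psi$ such that $\tilde z-z^0$, $\tilde w$ and $\phi=\tilde\psi-\psi$ are negligible, and the functions
\begin{gather*}
\nu\Ds\tilde z-D''(\Dx+\Lambda)\tilde z,\qquad
(\nu\Ds-L_{\mathsf s(\tilde z)})\tilde w-D'(\Dx+\Lambda)\tilde z,\\
\rho=(\nu\Ds-L_{\mathsf s(\tilde z)}-d\lambda)\tilde\psi
\end{gather*}
are negligible and flat. Here we use that $\mathsf s(\tilde z)-s$ is a negligible function of $(\sigma,\zeta)$. Put $E=\hat\rho\,(1+\ell_1\hat\phi)^{-1}\ell_1$, $\tilde U=(\tilde w,\tilde z)$, and
\[
h=\nu\Ds\tilde U-D\Dx\tilde U-F_0(\tilde U,\Nx\tilde U)-(E\tilde w,0).
\]
Consider $h$ and the coefficients of $E$, written as an operator in $x$. They are flat negligible functions of $(\sigma,\zeta)$, since multiplication by $\sin x=\sqrt{1-\zeta^2}$ preserves this class.

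\emph{Step 2. Reading the coefficients from $z$.} Let $\Theta(\sigma,\zeta)$ be one of these functions. We claim that there is a smooth function $\Theta^*(z)$ with $\Theta^*(\tilde z(\sigma,x))=\Theta(\sigma,\cos x)$ for $\sigma\ge0$. The map
\[
(\sigma,\zeta)\mapsto(\sigma^*,\zeta^*)=\bigl(-\ln(\tilde z_3/\tilde z_1),\ \tilde z_2/(2\tilde z_1)\bigr)
\]
differs from the identity by a negligible function which vanishes at $\zeta=\pm1$. For small $\nu_j$, it is a diffeomorphism onto a subset of $\R\times[-1,1]$ containing $[-\frac34,\infty)\times[-1,1]$, and its inverse has bounded derivatives of all orders.

Let $b$ be as in the proof of part 1. By flatness and super-exponential decay,
\[
b(\sigma)\Theta(\sigma,\zeta)=\Theta_1(e^{-\sigma^*},\zeta^*),
\]
where $\Theta_1\in C_0^\infty(\R^2)$ is supported in $[0,e]\times[-1,1]$. Moreover, $\tilde z_1/\sqrt{1-\zeta^{*2}}$ is close to $1$. Take $b_1\in C_0^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. For $|z_2|<2z_1$, put
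\[
\Theta^*(z)=\Theta_1\Bigl(\frac{z_3}{z_1},\frac{z_2}{2z_1}\Bigr)\,b_1\biggl(\frac{z_1}{\sqrt{1-(z_2/2z_1)^2}}\biggr),
\]
and put $\Theta^*=0$ otherwise. On the support of $\Theta^*$, the quantities $z_1^2$ and $1-(z_2/2z_1)^2$ are comparable. The flatness of $\Theta_1$ therefore absorbs all negative powers of $z_1$, and $\Theta^*$ is smooth. This proves the claim.

\emph{Step 3. The nonlinearity.} Let $h^*(z)$ and $E^*(z)$ be obtained from $h$ and $E$ in this way, and put
\[
F=F_0+h^*(z)+(E^*(z)w,0).
\]
By the definition of $h$, the function $\tilde U(\sigma(t))$ solves \eqref{main}. The equation for $z$ does not involve $w$. The equation for $w$ is affine in $w$, with linear part $L_{\mathsf s(\tilde z)}+E$ along this solution. Since $E\tilde\psi=\rho$, the function \eqref{W} solves the corresponding homogeneous equation. Hence $\tilde U(\sigma(t))+(W(t),0)$ is a second complete bounded solution.

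The function $F$ has the form $-f(u)\Nx u-g(u)$, and we cut off $f$ and $g$ outside a large ball containing the values of both solutions. These two solutions lie on the attractor and approach each other faster than exponentially. The remaining assertions follow from Lemma \ref{LemC}.
\end{proof}

\end{document}
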